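\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Erw{\mathbb{E}}
\newcommand\pr{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\eul{\mathrm{e}}
\newcommand\one{\mathbf{1}}
\newcommand\cG{\mathcal{G}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\whp{w.h.p.}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The satisfiability threshold for all uniquely extendable constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constraint on $k$ variables is uniquely extendable if any values of any $k-1$ of the variables can be completed to a satisfying tuple in exactly one way.
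Examples include linear equations over finite fields, equations over arbitrary finite groups, and Latin squares.
We prove that for every $k\geq3$, every finite domain and every distribution on such constraints that has no constant solution, the random constraint satisfaction problem has the same threshold as random $k$-XORSAT.
This proves a conjecture of Connamacher and Molloy and answers a question of Ayre, Coja-Oghlan, Gao and M\"uller.
In fact, with high probability the problem is satisfiable if the number of variables of its $2$-core exceeds the number of constraints of the $2$-core by any diverging amount, and unsatisfiable in the opposite case.
We deduce that the scaling window is Gaussian, with an explicit variance that depends on $k$ only.
The proof replaces linear algebra by a fractional matching, computed by a local algorithm, whose weights serve as exponents in H\"older's inequality.
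\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Consider $m\sim dn/k$ random linear equations in $n$ unknowns over $\FF_q$, each with $k\geq3$ non-zero coefficients and a random right-hand side.
Ayre, Coja-Oghlan, Gao and M\"uller~\cite{ACGM} proved that such a system ceases to be solvable at a density $d_k$ that depends neither on $q$ nor on the law of the coefficients.
The number $d_k$ has a description that involves no algebra: it is the density at which the $2$-core of the underlying hypergraph starts to have more edges than vertices.

One property of a linear equation suffices to explain why the $2$-core matters.
Whatever values we give to all but one of its variables, exactly one value of the last variable satisfies it.
Connamacher and Molloy~\cite{CM} conjectured that this property, unique extendability, already determines the threshold when the constraints are drawn uniformly from all those that have it.
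The paper~\cite{ACGM} asks for the thresholds of all uniquely extendable problems.
The difficulty is that the solution set of such a problem need not have any algebraic structure.
There is no rank and no kernel, and even deciding satisfiability can be NP-complete~\cite{CM}.

Here we answer the question for every distribution on uniquely extendable constraints, and we describe the transition down to its scaling window.

\subsection{Results}
Fix $k\geq3$ and a finite set $\Omega$ of size $q\geq2$.
A function $\psi:\Omega^k\to\{0,1\}$ is {\em uniquely extendable} if for every $j\in[k]$ and all $(y_l)_{l\neq j}$ there is exactly one $y_j\in\Omega$ with $\psi(y_1,\ldots,y_k)=1$.
Let $P$ be any probability distribution on these functions.
The random formula $\Phi=\Phi_{n,m}$ has $n$ variables and $m$ independent constraints.
Each constraint applies a function drawn from $P$ to an independent, uniformly random ordered $k$-tuple of distinct variables.
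Let $Z(\Phi)$ be the number of assignments in $\Omega^n$ that satisfy all constraints.

We say that $P$ has a {\em constant solution} if there is $\sigma\in\Omega$ with $\psi(\sigma,\ldots,\sigma)=1$ for all $\psi$ in the support of $P$.
In that case $\Phi$ is satisfiable for every $m$.
As in~\cite{ACGM}, define
\begin{align*}
\rho_{k,d}&=\sup\{x\in[0,1]:x=1-\exp(-dx^{k-1})\},&d_k^\star&=\inf\{d>0:\rho_{k,d}>0\},\\
\vartheta(d)&=\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k,&d_k&=\inf\{d>0:\vartheta(d)<0\}.
\end{align*}

\begin{theorem}\label{Thm_SAT}
Let $k\geq3$, let $P$ be a distribution on uniquely extendable functions that has no constant solution, and let $m\sim dn/k$. Then
$$\lim_{n\to\infty}\pr[\Phi_{n,m}\text{ is satisfiable}]=\begin{cases}1&\text{if }d<d_k,\\0&\text{if }d>d_k.\end{cases}$$
\end{theorem}

The uniform distribution $P$ gives the conjecture of Connamacher and Molloy.
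Linear equations with uniform right-hand sides give the main theorem of~\cite{ACGM}.
The theorem also covers equations $x_{i_1}\cdots x_{i_k}=b$ over a non-Abelian group, and mixtures of equations over different groups of the same order.
Both cases were conjectured by Gao and Morrison~\cite{GM1}.

We derive Theorem~\ref{Thm_SAT} from a more precise statement.
As long as some variable occurs at most once, delete it, together with the constraint in which it occurs if there is one.
What remains is the {\em core} $\Phi_*$.
Write $n_*,m_*$ for its numbers of variables and constraints, and put $\Delta=n_*-m_*$.

\begin{theorem}\label{Thm_core}
Let $k\geq3$, let $P$ be any distribution on uniquely extendable functions, and let $m\sim dn/k$ with $d>d_k^\star$.
Let $\eps>0$ and let $\omega=\omega(n)\to\infty$ arbitrarily slowly.
Then with high probability the following statements hold.
\begin{enumerate}[(i)]
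\item If $\Delta\geq\omega$, then $|q^{m-n}Z(\Phi)-1|\leq\eps$.
\item If $\Delta\leq-\omega$ and $P$ has no constant solution, then $Z(\Phi)=0$.
\item If $P$ has a constant solution, then $|\log_qZ(\Phi)-n+m-(m_*-n_*)_+|\leq\omega$.
\end{enumerate}
\end{theorem}

Homogeneous linear equations have the constant solution $0$.
So for the matrix $A$ of~\cite{ACGM} and $d>d_k^\star$, part (iii) says that $\rk(A)=m-(m_*-n_*)_+$ up to an error that is bounded in probability.
The error term in~\cite{ACGM} is $o(n)$.

\begin{theorem}\label{Thm_window}
Let $k\geq3$ and assume that $P$ has no constant solution.
Put $\rho=\rho_{k,d_k}$, $\lambda=d_k\rho^{k-1}$ and
\begin{equation}\label{eqV}
V_k=\frac{\lambda\rho}k(1-\rho^k)-(1-\rho)(\lambda-\rho).
\end{equation}
Then $V_k>0$, and if $m=d_kn/k+r\sqrt n+o(\sqrt n)$ for a fixed $r\in\mathbb R$, then
$$\lim_{n\to\infty}\pr[\Phi_{n,m}\text{ is satisfiable}]=\frac1{\sqrt{2\pi}}\int_{r\rho^k/\sqrt{V_k}}^\infty\eul^{-z^2/2}\,dz.$$
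\end{theorem}

For instance, when $k=3$ the number of constraints at which satisfiability is lost is asymptotically normal on the scale $0.321\sqrt n$, whatever $\Omega$ and $P$ are.
We do not determine the probability of satisfiability given a bounded value of $\Delta$.

\subsection{Related work}
The threshold of $k$-XORSAT, the case $\FF_2$, is due to Dubois and Mandler~\cite{DM} for $k=3$, and to Dietzfelbinger et al.~\cite{DGMMPR} and Pittel and Sorkin~\cite{PS} for all $k$.
Pittel and Sorkin also showed that a diverging value of $\Delta$ decides the satisfiability of $k$-XORSAT.
Building on this, Goswami~\cite{Goswami} obtained a Gaussian scaling window for $k$-XORSAT in the model where variables may repeat within an equation.
The rank over $\FF_2$ above the threshold is studied in~\cite{CR}.
To our knowledge, the criterion in terms of $\Delta$ and the scaling window are new even for linear equations over $\FF_q$ with $q>2$.
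The results of~\cite{ACGM} have been extended in other linear directions, which our theorems do not include: to general degree distributions~\cite{Rank,FullRank}, to prescribed coefficients~\cite{CKKR} and to commutative rings~\cite{GM2}.

Much less was known about non-linear constraints.
Connamacher and Molloy~\cite{CM} treated $k=3$, $q=4$ by a second moment calculation, and Goerdt and Falke~\cite{GF} treated further values of $k$ for $q=4$.
Gao and Morrison~\cite{GM1} introduced the model with a general distribution $P$.
They proved Theorem~\ref{Thm_SAT} under reducibility or symmetry hypotheses that allow a reduction to equations over a single Abelian group.

Our proof borrows several ideas.
Links between ranks and matchings appear in~\cite{DGMMPR,Lelarge,Rank}, and we use the formula of Bordenave, Lelarge and Salez~\cite{BLS} for the matching number.
That large matchings can be found locally was shown in~\cite{EL,NO}; our local algorithm is the Frank--Wolfe method~\cite{FW}.
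Conditioning a random graph on locally computed colours, so as to obtain a coloured configuration model, is a device from~\cite{BC,CCKS}.
As in~\cite{ACGM}, we control a truncated first moment through a size-biased distribution, and a lattice argument related to the one in Section~\ref{Sec_near} occurs in~\cite{FullRank}.
Section~\ref{Sec_peel} follows the continuous-time method of Janson and Luczak~\cite{JL}.
The main new ingredients are the first moment bound of Lemma~\ref{Lem_moment} and the use of hidden constraints to identify the assignments for which it is tight.

\subsection{Preliminaries and notation}
We write $a_+=\max\{a,0\}$, abbreviate `with high probability' to `\whp', and use the convention $0^0=1$.
The symbol $\|\cdot\|$ denotes the $\ell^1$-norm, and $u_S$ is the uniform distribution on a set $S$.
The letter $C$ stands for constants that may change from line to line.

It is known that $d_k>d_k^\star$, that $\vartheta>0$ on $(d_k^\star,d_k)$, that $\vartheta(d_k)=0$ and that $\vartheta<0$ on $(d_k,\infty)$; see~\cite[Section~1.4]{ACGM} and~\cite{PS}.
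For $d>d_k^\star$ put $\rho=\rho_{k,d}$ and $\lambda=d\rho^{k-1}$.
Then $\rho=1-\eul^{-\lambda}$, and $\lambda$ is the larger solution of $\lambda(1-\eul^{-\lambda})^{1-k}=d$.
The logarithmic derivative of the left-hand side is $(1-\zeta)/\lambda$, where $\zeta=(k-1)\lambda/(\eul^\lambda-1)$ is strictly decreasing in $\lambda$. Hence
\begin{equation}\label{eqzeta}
\zeta=\frac{(k-1)\lambda}{\eul^\lambda-1}<1.
\end{equation}

The $k$ positions of a constraint are its {\em slots}.
Let $\tilde\Phi=\tilde\Phi_{n,m}$ be the formula in which all $km$ slots choose their variables independently and uniformly.
Its core is defined as before, with occurrences counted with multiplicity.
For $m=O(n)$, the formula $\Phi$ is $\tilde\Phi$ conditioned on an event whose probability is bounded away from zero.
So whatever holds \whp\ for $\tilde\Phi$ holds \whp\ for $\Phi$.
In both models, deleting a variable with no occurrence divides the number of solutions by $q$, while deleting a variable with one occurrence, along with its constraint, leaves that number unchanged. Therefore
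\begin{equation}\label{eqextend}
Z(\Phi)=q^{n-m-\Delta}Z(\Phi_*).
\end{equation}

We use the local limit theorem in the following form~\cite[Theorem~22.1]{BR}.
Let $Y_1,Y_2,\ldots$ be i.i.d.\ vectors with finite support in $\ZZ^j$ and non-singular covariance matrix.
Let $\varphi$ be the centred normal density with this covariance, and let $\cL$ be the lattice generated by the differences of points of the support.
Then, uniformly for $K$ in the coset of $\cL$ that carries $Y_1+\cdots+Y_M$,
\begin{equation}\label{eqLLT}
M^{j/2}\,\pr[Y_1+\cdots+Y_M=K]=[\ZZ^j:\cL]\,\varphi\big((K-M\,\Erw Y_1)/\sqrt M\big)+o(1).
\end{equation}

\section{The proof strategy}\label{Sec_strategy}

\noindent
If $\psi$ is uniquely extendable on $\Omega$, then $(y,y')\mapsto\psi(y)\psi(y')$ is uniquely extendable on $\Omega^2$.
So the second moment of one problem in our class is the first moment of another, and we mainly need a sharp first moment bound that is valid for all $P$.
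This bound has to be truncated, even on the core.
With probability $\exp(-O(n))$, independently of $q$, the core has a dense part of linear size, and for large $q$ such events can dominate the expectation.
We truncate by requiring the core to have a good fractional matching.

\subsection{The core}
The size of the core is known~\cite{Molloy}.
In Section~\ref{Sec_peel} we rederive it together with the fluctuations of $\Delta$.

\begin{proposition}\label{Prop_peel}
Let $m\sim dn/k$ with $d>d_k^\star$. Then in $\tilde\Phi$ we have $n_*/n\to\rho-\lambda(1-\rho)$ and $m_*/n\to\lambda\rho/k$ in probability, and hence $\Delta/n\to\vartheta(d)$.
If $m=d_kn/k+r\sqrt n+o(\sqrt n)$, then $\Delta/\sqrt n$ converges in distribution to a normal variable with mean $-r\rho^k$ and variance $V_k>0$.
\end{proposition}

Fix $d>d_k^\star$ and define
$$f(z)=\sum_{j\geq2}\pi_jz^j=\frac{\eul^{\lambda z}-1-\lambda z}{\eul^\lambda-1-\lambda},\qquad c=f'(1)/k.$$
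Consider degrees $D_1,\ldots,D_N\geq2$ with sum $kM$, where $N\to\infty$, and let $N_j=|\{i:D_i=j\}|$.
Call the sequence {\em admissible} if $N_j/N\to\pi_j$ for every $j$ and $\sum_iD_i^2=O(N)$. In that case $M/N\to c$.

Given the sets of variables and constraints of the core of $\tilde\Phi$, of sizes $N$ and $M$, the map from slots to variables is uniform among those that use each variable at least twice.
So the degrees are i.i.d.\ Poisson variables conditioned to be at least two, further conditioned on their sum.
Choose the Poisson parameter so that the mean is $kM/N$. By Proposition~\ref{Prop_peel} it tends to $\lambda$.
The condition on the sum then has probability $\Omega(N^{-1/2})$, so Chebyshev's inequality shows that the degrees are admissible \whp

From now until the end of Section~\ref{Sec_near} we fix an admissible sequence and put $\Delta=N-M$.
Give variable $i$ a set of $D_i$ {\em stubs}.
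Given its degrees, the core consists of a uniformly random {\em pairing} $\Gamma$, that is, a bijection between slots and stubs, and of independent functions $\psi_1,\ldots,\psi_M$ drawn from $P$.
Let $Z_*$ be its number of solutions.

Call a random pairing {\em tree-like} if its bipartite incidence graph converges locally, in probability, to the two-type unimodular Galton--Watson tree in which the variables have degree generating function $f$ and the constraints have degree $k$.
The uniform pairing is tree-like, by the usual breadth-first exploration.

\subsection{Fractional matchings}
Let $T\subseteq[M]$ be a set of constraints, which we call {\em hidden}.
A {\em $T$-weighting} $w$ gives non-negative weights to the slots, such that the weights in each constraint sum to one and each slot of a hidden constraint has weight $1/k$.
The {\em load} $\ell_i(w)$ is the total weight of the slots paired with stubs of $i$. Define
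$$\df(w)=\sum_{i=1}^N(1-\ell_i(w))_+,\qquad\delta(\Gamma,T)=\min_w\df(w),$$
where the minimum is over all $T$-weightings.
Since the loads sum to $M$, we always have $\delta(\Gamma,T)\geq\Delta_+$.
Now let $T$ contain each constraint with probability $\eta$, independently of everything else, and let
$$\cG(\beta,\eta)=\big\{\Gamma:\Erw_T[\delta(\Gamma,T)]\leq\Delta_++\beta\eta N\big\}.$$
This event involves neither $\Omega$ nor $P$.
In Section~\ref{Sec_match} we show that hiding $\eta M$ constraints costs much less than $\eta N$.

\begin{proposition}\label{Prop_match}
For every $\beta>0$ there is $\eta\in(0,1)$ such that every tree-like random pairing lies in $\cG(\beta,\eta)$ \whp
\end{proposition}

\subsection{The first moment}
Let $\bar\psi(y)=\Erw[\psi_1(y)]$. We use unique extendability through the identities
\begin{equation}\label{eqline}
\sum_{y_j\in\Omega}\bar\psi(y_1,\ldots,y_k)=1\qquad\text{for all $j$ and all }(y_l)_{l\neq j}.
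\end{equation}
A non-empty set $S\subseteq\Omega$ is {\em closed} if no $y$ with $\bar\psi(y)>0$ has exactly one entry outside $S$.
In that case \eqref{eqline} also holds with $S$ in place of $\Omega$.
The set $\Omega$ is closed, and a singleton is closed if and only if it gives a constant solution.

For $x\in\Omega^N$ put
$$K_\sigma(x)=\sum_{i=1}^ND_i\one\{x_i=\sigma\},\qquad\mu_x(\sigma)=\frac{K_\sigma(x)}{kM}.$$
Let $Z_{S,\eps}$ count the solutions with $\|\mu_x-u_S\|\leq\eps$.
Let $Z_{\mathrm{far},\eps}$ count the solutions with $\|\mu_x-u_S\|>\eps$ for all closed $S$.
The next proposition, proved in Section~\ref{Sec_far}, is the heart of the argument. It takes the place of the high-dimensional optimisation over overlaps.

\begin{proposition}\label{Prop_far}
For every $\eps>0$ there is $\beta>0$ such that for every $\eta\in(0,1)$,
$$\Erw[\one_{\cG(\beta,\eta)}Z_{\mathrm{far},\eps}]\leq q^{\Delta_+}\exp(-\Omega(N)).$$
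\end{proposition}

The other solutions can be counted without truncation, as we show in Section~\ref{Sec_near}.

\begin{proposition}\label{Prop_near}
For all sufficiently small fixed $\eps>0$ the following statements hold.
\begin{enumerate}[(i)]
\item $\Erw[Z_{S,\eps}]=O(|S|^\Delta)$ for every closed set $S$.
\item $\Erw[Z_{\Omega,\eps}]\sim q^\Delta$.
\item The pairing is tree-like under the size-biased law $\mathbb Q[\,\cdot\,]=\Erw[Z_{\Omega,\eps}\one\{\,\cdot\,\}]/\Erw[Z_{\Omega,\eps}]$.
\end{enumerate}
\end{proposition}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{Thm_core}]
We prove the theorem for $\tilde\Phi$, which implies it for $\Phi$.
By a subsequence argument it suffices to consider a fixed admissible degree sequence.
Choose $\eps$, $\beta$ and $\eta$, in this order, according to Propositions~\ref{Prop_near}, \ref{Prop_far} and~\ref{Prop_match}.
Then $\cG=\cG(\beta,\eta)$ holds \whp\ for every tree-like pairing, and
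\begin{equation}\label{eqmaster}
\Erw[\one_\cG Z_*]\leq(1+o(1))q^\Delta+C\sum_{S\neq\Omega\text{ closed}}|S|^\Delta+o(q^{\Delta_+}).
\end{equation}

Suppose that $\Delta\to\infty$.
Apply \eqref{eqmaster} to the functions $\psi_a(y)\psi_a(y')$ on the domain $\Omega^2$, for which the number of solutions is $Z_*^2$.
This gives an event $\cG'$, holding \whp\ for every tree-like pairing, such that $\Erw[\one_{\cG'}Z_*^2]\leq(1+o(1))q^{2\Delta}$.
On the other hand, parts (ii) and (iii) of Proposition~\ref{Prop_near}, applied to the original $P$, give
$$\Erw[\one_{\cG'}Z_*]\geq\mathbb Q[\cG']\,\Erw[Z_{\Omega,\eps}]\sim q^\Delta.$$
By Chebyshev's inequality $q^{-\Delta}\one_{\cG'}Z_*\to1$ in probability.
Since $\pr[\cG']\to1$, assertion (i) follows from \eqref{eqextend}.

If $\Delta\to-\infty$ and $P$ has no constant solution, then every closed set has at least two elements.
So the right-hand side of \eqref{eqmaster} is $o(1)$, which proves (ii).

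For (iii), the right-hand side of \eqref{eqmaster} is always $O(q^{\Delta_+})$, so $Z_*\leq q^{\Delta_++\omega}$ \whp\
The bound $Z_*\geq q^{\Delta_+-\omega}$ follows from (i) if $\Delta\geq\omega$, and from $Z_*\geq1$ otherwise.
Now apply \eqref{eqextend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_SAT}]
For $d>d_k^\star$ combine Theorem~\ref{Thm_core} with Proposition~\ref{Prop_peel} and the sign of $\vartheta(d)$.
The case $d\leq d_k^\star$ follows because deleting constraints preserves satisfiability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_window}]
Let $g$ be the claimed limit and put $m'=m+\lfloor n^{1/4}\rfloor$.
By Proposition~\ref{Prop_peel} and Theorem~\ref{Thm_core}, both $\pr[\Delta(\tilde\Phi_{n,m'})\geq0]$ and $\pr[\tilde\Phi_{n,m'}\text{ is satisfiable}]$ tend to $g$.
The expected number of constraints of $\tilde\Phi_{n,m'}$ with a repeated variable is bounded.
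So there is a coupling under which $\Phi_{n,m}$ is a subformula of $\tilde\Phi_{n,m'}$ \whp\
Hence $\Phi_{n,m}$ is satisfiable with probability at least $g-o(1)$.

For the converse, note that adding a constraint lowers $\Delta$ by at most one.
Indeed, we recover the old core from the new one by removing that constraint, if it is present, and continuing the deletion process, and no step of this process increases the number of variables minus the number of constraints.
Under the coupling we thus obtain $\pr[\Delta(\Phi_{n,m})\geq2n^{1/4}]\leq g+o(1)$.
Moreover, $|\Delta|\geq2n^{1/4}$ holds \whp\ for $\tilde\Phi_{n,m}$ by Proposition~\ref{Prop_peel}, and therefore also for $\Phi_{n,m}$.
Theorem~\ref{Thm_core}(ii) completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{Prop_match}}\label{Sec_match}

\noindent
We use the following result.

\begin{theorem}[{\cite[Theorem~3]{BLS}}]\label{Thm_BLS}
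Suppose that a sequence of finite bipartite graphs converges locally to a two-type unimodular Galton--Watson tree whose degree distributions have finite means and generating functions $a$ and $b$.
Then the fraction of the vertices of the first type that a maximum matching leaves uncovered converges to
$$\max_{\alpha\in[0,1]}\ a\Big(1-\frac{b'(\alpha)}{b'(1)}\Big)-\frac{a'(1)}{b'(1)}\big(1-b(\alpha)-(1-\alpha)b'(\alpha)\big).$$
\end{theorem}

By passing to subsequences we may assume that the pairings are deterministic and converge locally.
Choose $T$. In each hidden constraint keep one uniformly random slot and delete the edges at the other $k-1$ slots.
All these choices are independent.
So the resulting graph converges locally in probability to the tree with generating functions
$$b_\eta(z)=(1-\eta)z^k+\eta z,\qquad a_\eta(z)=f(1-\kappa+\kappa z),\qquad\text{where }\kappa=b_\eta'(1)/k.$$
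By Theorem~\ref{Thm_BLS}, the expected number of variables left uncovered by a maximum matching is $(\max_\alpha F_\eta(\alpha)+o(1))N$, where
$$F_\eta(\alpha)=f\big(1-b_\eta'(\alpha)/k\big)-c\big(1-b_\eta(\alpha)-(1-\alpha)b_\eta'(\alpha)\big).$$

Let each matched constraint put weight one on its matched slot, and each unmatched constraint on any slot that was kept.
Then $\sum_i(1-\ell_i)_+$ is at most the number of uncovered variables.
For fixed $T$, averaging these weights over the choice of the kept slots gives a $T$-weighting.
As $\df$ is convex, we conclude that
\begin{equation}\label{eqdeltaF}
\Erw_T[\delta(\Gamma,T)]\leq\big(\max_\alpha F_\eta(\alpha)+o(1)\big)N.
\end{equation}

We first locate the maximum for $\eta=0$. We have $F_0(0)=1-c$, $F_0(1)=0$ and
$$F_0'(\alpha)=ck(k-1)\alpha^{k-2}(h(\alpha)-\alpha),\qquad h(\alpha)=\frac{1-\exp(-\lambda\alpha^{k-1})}{1-\eul^{-\lambda}}.$$
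The function $h(\alpha)-\alpha$ vanishes at $0$ and $1$, and it is negative for small $\alpha>0$.
Its second derivative has at most one zero in $(0,1)$, so by Rolle's theorem the function itself has at most one zero in $(0,1)$.
Hence $F_0$ has no local maximum in $(0,1)$.
Its maximum is $(1-c)_+$, and all maximisers lie in $\{0,1\}$.

Next,
$$\frac{\partial F_\eta(\alpha)}{\partial\eta}\Big|_{\eta=0}=-\frac1kf'(1-\alpha^{k-1})(1-k\alpha^{k-1})+c\big(\alpha-\alpha^k+(1-\alpha)(1-k\alpha^{k-1})\big).$$
This vanishes at $\alpha=0$ because $f'(1)=kc$, and at $\alpha=1$ because $f'(0)=0$.
As $\eta\to0$ the maximisers of $F_\eta$ approach $\{0,1\}$, and $\partial F_\eta(\alpha)/\partial\eta$ is jointly continuous.
By the mean value theorem, $\max F_\eta\leq(1-c)_++\beta\eta/2$ for all small enough $\eta>0$.
Since $\Delta_+=(1-c)_+N+o(N)$, the assertion follows from \eqref{eqdeltaF}. \qed

\section{Proof of Proposition~\ref{Prop_far}}\label{Sec_far}

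\noindent
We would like to condition on a good weighting.
An optimal one may reveal too much about the pairing, so we compute a nearly optimal one by a local algorithm, which leaves the pairing uniform within finitely many colour classes.
The weights will be the exponents in the following inequalities.

\subsection{Two inequalities}

\begin{lemma}\label{Lem_holder}
Let $\mu_1,\mu_2,\ldots$ be probability distributions on $\Omega$ and let $w_1,w_2,\ldots\geq0$.
\begin{enumerate}[(i)]
\item If $w_1+\cdots+w_D=\ell$, then $\sum_{\sigma\in\Omega}\prod_{j=1}^D\mu_j(\sigma)^{w_j}\leq q^{(1-\ell)_+}$.
\item If $w_1+\cdots+w_k=1$, then $\sum_{y\in\Omega^k}\bar\psi(y)\prod_{j=1}^k\mu_j(y_j)^{1-w_j}\leq1$.
\item The continuous function $\cB(\mu)=\sum_{y\in\Omega^k}\bar\psi(y)\prod_{j=1}^k\mu(y_j)^{1-1/k}$ satisfies $\cB(\mu)<1$ unless $\mu=u_S$ for a closed set $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
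For $\ell=1$, part (i) is H\"older's inequality.
For $\ell>1$, dividing all exponents by $\ell$ can only increase the sum.
For $\ell<1$, include the additional factor $u_\Omega(\sigma)^{1-\ell}=q^{\ell-1}$.

For (ii), put $a_j(y)=\prod_{l\neq j}\mu_l(y_l)$. The weighted AM--GM inequality gives
$$\prod_j\mu_j(y_j)^{1-w_j}=\prod_ja_j(y)^{w_j}\leq\sum_jw_ja_j(y),$$
and $\sum_y\bar\psi(y)a_j(y)=1$ by \eqref{eqline}.

For (iii), suppose that $\cB(\mu)=1$ and let $S$ be the support of $\mu$.
Equality in AM--GM forces $a_1(y)=\cdots=a_k(y)$ whenever $\bar\psi(y)>0$.
If exactly one entry of $y$ were outside $S$, then exactly one $a_j(y)$ would be positive. So $S$ is closed.
For $\sigma,\tau\in S$ there is therefore $y=(\sigma,\tau,\ldots,\tau,y_k)\in S^k$ with $\bar\psi(y)>0$; here we use $k\geq3$.
Now $a_1(y)=a_2(y)$ gives $\mu(\sigma)=\mu(\tau)$.
\end{proof}

\subsection{A local algorithm}
Given a colouring of the slots and stubs, we say that a pairing {\em respects} it if paired slots and stubs always have the same colour.

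\begin{lemma}\label{Lem_colour}
For every $\xi>0$ there are a finite set of colours, independent of $N$, a weight $w_\gamma\in[0,1]$ for each colour $\gamma$, and a rule that assigns to each $(\Gamma,T)$ a colouring $\chi=\chi(\Gamma,T)$ of the slots and stubs, with the following properties.
\begin{enumerate}[(i)]
\item $\Gamma$ respects $\chi$. One colour, denoted $*$, is given to exactly the slots of hidden constraints and their stubs.
\item If another pairing $\Gamma'$ respects $\chi$, then $\chi(\Gamma',T)=\chi$.
\item Giving each slot the weight of its colour defines a $T$-weighting $w$ with $\df(w)\leq\delta(\Gamma,T)+\xi N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta>0$ let $\phi(\ell)=\int_\ell^\infty\min\{1,(1-s)_+/\theta\}\,ds$.
This function is convex and satisfies $0\leq(1-\ell)_+-\phi(\ell)\leq\theta$.
Its derivative is $\theta^{-1}$-Lipschitz and depends only on $\min\{\ell,1\}$.
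Put $G(w)=\sum_i\phi(\ell_i(w))\in[0,N]$, and let $G_{\min}\leq\delta(\Gamma,T)$ be its minimum over $T$-weightings.

Fix positive integers $h,R$ and start from $w^0\equiv1/k$.
Given $w^t$, let $v^t$ be the $T$-weighting in which every non-hidden constraint puts weight one on the first of its slots whose variable $i$ minimises $\phi'(\ell_i(w^t))$.
Set $w^{t+1}=(1-1/h)w^t+v^t/h$.
The weighting $v^t$ minimises the linearisation of $G$ at $w^t$, so convexity gives $\langle\nabla G(w^t),v^t-w^t\rangle\leq G_{\min}-G(w^t)$.
Since $|\ell_i(v^t)-\ell_i(w^t)|\leq D_i$, Taylor's formula yields
$$G(w^{t+1})-G_{\min}\leq(1-1/h)(G(w^t)-G_{\min})+\frac1{2\theta h^2}\sum_iD_i^2.$$
Hence
$$\df(w^R)\leq\delta(\Gamma,T)+\theta N+(1-1/h)^RN+\frac1{2\theta h}\sum_iD_i^2.$$
Choosing $\theta$ small, then $h$ large and then $R$ large, we make this at most $\delta(\Gamma,T)+\xi N$.

Slots of hidden constraints receive the colour $*$, of weight $1/k$.
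Any other slot $e$, paired with a stub of variable $i$, receives the colour
$$\big(w^t(e),\ \min\{\ell_i(w^t),1\}\big)_{0\leq t\leq R},$$
of weight $w^R(e)$. Each stub receives the colour of its slot.
All entries are multiples of $1/(kh^R)$ in $[0,1]$, so the number of colours is bounded. This gives (i) and (iii).

For (ii), run the algorithm on $\Gamma'$ and suppose inductively that it produces the same $w^t$.
The slots that $\Gamma$ and $\Gamma'$ pair with a given stub have the same colour, and hence the same weight $w^t$.
So all loads agree in the two runs.
The stubs that $\Gamma$ and $\Gamma'$ pair with a given non-hidden slot also have the same colour, so their variables have the same value of $\min\{\ell_i(w^t),1\}$.
Thus $v^t$ and $w^{t+1}$ agree as well.
Consequently all slots receive the same colours in both runs, and so do all stubs.
\end{proof}

By (i) and (ii), given $T$ and $\chi$ the pairing is uniform among those that respect $\chi$.
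Note also that the loads, and thus $\df(w)$, are determined by $\chi$.

\subsection{The conditional first moment}
For $x\in\Omega^N$ give each stub the value of its variable.
Let $\mu_{x,\gamma}$ be the empirical distribution of the values of the stubs of colour $\gamma$, for each colour that occurs.

\begin{lemma}\label{Lem_moment}
Suppose that $T\neq\emptyset$ and $b>0$, and let $Z'$ be the number of solutions $x$ with $\cB(\mu_{x,*})\leq b$. Then
$$\Erw[Z'\mid T,\chi]\leq N^{O(1)}\,q^{\df(w)}\,b^{|T|}.$$
\end{lemma}
\begin{proof}
There are $N^{O(1)}$ possibilities for the family $(\mu_{x,\gamma})_\gamma$.
Fix one of them, $(\mu_\gamma)_\gamma$, with $\cB(\mu_*)\leq b$, and let $\mathcal X$ be the set of assignments that give rise to it.
For a slot or stub $e$ write $\mu_e=\mu_{\chi(e)}$ and $w_e=w_{\chi(e)}$.
Let $\mathcal Y$ be the set of words $y\in\Omega^{[M]\times[k]}$ whose empirical distribution on the slots of colour $\gamma$ is $\mu_\gamma$, for every $\gamma$.
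For $x\in\mathcal X$, the word that the random pairing writes into the slots is uniform on $\mathcal Y$. Hence
$$\pr[x\text{ is a solution}\mid T,\chi]=\frac1{|\mathcal Y|}\sum_{y\in\mathcal Y}\prod_{a=1}^M\bar\psi(y_a).$$
The number $|\mathcal Y|$ is a product of boundedly many multinomial coefficients.
So by Stirling's formula, $|\mathcal Y|^{-1}\leq N^{O(1)}\prod_{\text{slots }e}\mu_e(y_e)$ for every $y\in\mathcal Y$.
Slots and stubs of a given colour carry the same multiset of values, and therefore
$$\prod_{\text{slots }e}\mu_e(y_e)=\prod_{\text{slots }e}\mu_e(y_e)^{1-w_e}\cdot\prod_{i=1}^N\ \prod_{\text{stubs $e$ of }i}\mu_e(x_i)^{w_e}\qquad(x\in\mathcal X,\ y\in\mathcal Y).$$
Sum over $x\in\mathcal X$, and then extend the sums to all $x\in\Omega^N$ and all words $y$.
Both sums factorise, and the expected number of solutions in $\mathcal X$ is at most
$$N^{O(1)}\prod_{a=1}^M\Big(\sum_{y\in\Omega^k}\bar\psi(y)\prod_{j=1}^k\mu_{(a,j)}(y_j)^{1-w_{(a,j)}}\Big)\prod_{i=1}^N\Big(\sum_{\sigma\in\Omega}\ \prod_{\text{stubs $e$ of }i}\mu_e(\sigma)^{w_e}\Big).$$
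The factor of a hidden constraint equals $\cB(\mu_*)\leq b$.
By Lemma~\ref{Lem_holder}, the factor of any other constraint is at most one, and the factor of variable $i$ is at most $q^{(1-\ell_i(w))_+}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_far}]
By Lemma~\ref{Lem_holder}(iii) and compactness there is $b\in(0,1)$ such that $\cB(\mu)\leq b$ whenever $\|\mu-u_S\|\geq\eps/2$ for all closed $S$.
Choose $\beta>0$ with $q^{5\beta}b^{c/2}<1$.
Given $\eta$, apply Lemma~\ref{Lem_colour} with $\xi=\beta\eta$, and consider the event
$$\mathcal E=\{\df(w)\leq\Delta_++5\beta\eta N,\ |T|\geq\eta M/2\},$$
which is determined by $T$ and $\chi$.

Fix a formula with $\Gamma\in\cG(\beta,\eta)$ and a solution $x$ counted by $Z_{\mathrm{far},\eps}$, and choose $T$ at random.
As $\delta(\Gamma,T)-\Delta_+\geq0$, Markov's inequality shows that $\delta(\Gamma,T)\leq\Delta_++4\beta\eta N$ with probability at least $3/4$.
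By Chebyshev's inequality, $|T|\geq\eta M/2$ and $\|\mu_{x,*}-\mu_x\|\leq\eps/2$ with probability $1-o(1)$, uniformly in $\Gamma$ and $x$.
So with probability at least $1/2$ the event $\mathcal E$ occurs and $x$ is counted by $Z'$.
Summing over $x$, averaging over the formula and applying Lemma~\ref{Lem_moment}, we obtain
$$\Erw[\one_{\cG(\beta,\eta)}Z_{\mathrm{far},\eps}]\leq2\,\Erw[\one_{\mathcal E}Z']\leq N^{O(1)}q^{\Delta_++5\beta\eta N}b^{\eta M/2}.$$
Since $M\sim cN$, the assertion follows from the choice of $\beta$.
\end{proof}

\section{Proof of Proposition~\ref{Prop_near}}\label{Sec_near}

\noindent
In this section $\eps$ is small, and the constants $C$ do not depend on it.
Put $L=kM$ and
$$p(z)=\sum_{y\in\Omega^k}\bar\psi(y)\prod_{j=1}^kz_{y_j}\qquad\text{for }z=(z_\sigma)_{\sigma\in\Omega}.$$
For an assignment $x$ with $K=K(x)$, the word in the slots is uniform among those with counts $K$. Thus
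\begin{equation}\label{eqexact}
\pr[x\text{ is a solution}]=\binom LK^{-1}[z^K]\,p(z)^M.
\end{equation}
If $S$ is closed and $s=|S|$, then $\bar\psi_S=s^{1-k}\bar\psi|_{S^k}$ is a probability distribution on $S^k$.
By \eqref{eqline} and $k\geq3$, its coordinates are uniform and pairwise independent.
So the vector counting the values of a sample from $\bar\psi_S$ has the same mean and covariance as for a uniform element of $S^k$.
This covariance is non-singular once one coordinate is dropped.

\begin{lemma}\label{Lem_point}
Let $S$ be closed, let $s=|S|$, and suppose that $\|\mu_x-u_S\|\leq\eps$.
Put $K=K(x)$, $J=\sum_{\sigma\notin S}K_\sigma$ and $\nu=(K_\sigma/(L-J))_{\sigma\in S}$. Then
$$\pr[x\text{ is a solution}]\leq C(J+1)^qs^{-M}\exp\big(CM\|\nu-u_S\|^3+C\sqrt\eps J\big)\prod_{\sigma\notin S}\Big(\frac{s(k-1)K_\sigma}{\eul L}\Big)^{K_\sigma/2}.$$
\end{lemma}
\begin{proof}
We have $J\leq\eps L$ and $\|\nu-u_S\|\leq2\eps$. Set
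$$z_\sigma=\nu(\sigma)\quad(\sigma\in S),\qquad z_\sigma=\Big(\frac{K_\sigma}{s(k-1)L}\Big)^{1/2}\quad(\sigma\notin S).$$
Take $M$ independent samples from the distribution $\bar\psi(y)\prod_jz_{y_j}/p(z)$ on $\Omega^k$.
This distribution is a mixture in which $\bar\psi_S$ has weight bounded away from zero.
So, except with exponentially small probability, $\Omega(M)$ of the samples come from $\bar\psi_S$.
Conditioning on the others and applying \eqref{eqLLT}, we see that the total count vector takes any given value with probability at most $CM^{-(s-1)/2}$.
In other words, the coefficient in \eqref{eqexact} is at most $CM^{-(s-1)/2}p(z)^M\prod_\sigma z_\sigma^{-K_\sigma}$.
By Stirling's formula,
$$\binom LK\geq\frac{((1-\eps)L)^J}{C(J+1)^qL^{(s-1)/2}}\prod_{\sigma\in S}\nu(\sigma)^{-K_\sigma}\prod_{\sigma\notin S}\Big(\frac\eul{K_\sigma}\Big)^{K_\sigma}.$$
Hence
\begin{equation}\label{eqpoint1}
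\pr[x\text{ is a solution}]\leq C(J+1)^q\eul^{2\eps J}p(z)^M\prod_{\sigma\notin S}\Big(\frac{s(k-1)K_\sigma}{\eul^2L}\Big)^{K_\sigma/2}.
\end{equation}

To bound $p(z)$, sort the tuples $y$ by their number of entries outside $S$.
For tuples with no such entry, write $\nu=u_S+(\nu-u_S)$ and expand multilinearly.
By \eqref{eqline} all mixed terms vanish, so these tuples contribute $1/s+O(\|\nu-u_S\|^k)$.
Tuples with exactly one entry outside $S$ contribute nothing, as $S$ is closed.
Tuples with exactly two, in given positions, contribute $\sum_{\sigma,\tau\notin S}A_{\sigma\tau}z_\sigma z_\tau$ for a non-negative matrix $A$ whose row and column sums are at most one by \eqref{eqline}.
This is at most $\sum_{\sigma\notin S}z_\sigma^2=J/(s(k-1)L)$.
The remaining tuples contribute $O((J/L)^{3/2})$.
There are $\binom k2$ pairs of positions, so altogether
$$p(z)^M\leq s^{-M}\exp\big(CM\|\nu-u_S\|^3+J/2+C\sqrt\eps J\big).$$
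Substitute this into \eqref{eqpoint1}.
\end{proof}

\begin{proof}[Proof of part (i)]
We sum the bound of Lemma~\ref{Lem_point} over $x$.
First fix $U=\{i:x_i\notin S\}$ and the values on $U$.
If the other values are chosen uniformly from $S$, then Hoeffding's inequality and $\sum D_i^2=O(N)$ give $\pr[\|\nu-u_S\|\geq t]\leq2s\exp(-t^2N/C)$.
Hence, for small $\eps$ and any fixed $C'$ that does not depend on $\eps$,
\begin{equation}\label{eqhoeffding}
\Erw\big[\exp(C'M\|\nu-u_S\|^3)\one\{\|\nu-u_S\|\leq2\eps\}\big]=O(1).
\end{equation}
So the sum over the values outside $U$ contributes a factor $O(s^{N-|U|})$.

Next fix $(K_\sigma)_{\sigma\notin S}$, and put $v_\sigma=(sK_\sigma/(2N_2))^{1/2}$, which is at most one for small $\eps$.
Since all degrees are at least two, the sum of $s^{-|U|}$ over all $U$ and all values on $U$ with these counts is at most
\begin{align*}
\prod_{\sigma\notin S}v_\sigma^{-K_\sigma}\prod_{i=1}^N\Big(1+\frac1s\sum_{\sigma\notin S}v_\sigma^{D_i}\Big)
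&\leq\prod_{\sigma\notin S}v_\sigma^{-K_\sigma}\exp\Big(\frac{N_2}s\sum_{\sigma\notin S}v_\sigma^2+N\sum_{\sigma\notin S}v_\sigma^3\Big)
\leq\eul^{C\sqrt\eps J}\prod_{\sigma\notin S}\Big(\frac{2\eul N_2}{sK_\sigma}\Big)^{K_\sigma/2}.
\end{align*}
At most $(J+1)^q$ count vectors have sum $J$. Therefore
$$\Erw[Z_{S,\eps}]\leq O(s^{N-M})\sum_{J\geq0}(J+1)^{2q}\eul^{C\sqrt\eps J}\Big(\frac{2(k-1)N_2}L\Big)^{J/2}.$$
Finally, $2(k-1)N_2/L\to2(k-1)\pi_2/f'(1)=\zeta$. By \eqref{eqzeta} the series is bounded when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $X$ be uniform on $\Omega^N$ and put
$$\Lambda(x)=q^M\,\pr[x\text{ is a solution}]\,\one\{\|\mu_x-u_\Omega\|\leq\eps\},$$
so that $\Erw[Z_{\Omega,\eps}]=q^\Delta\Erw[\Lambda(X)]$.
Lemma~\ref{Lem_point} with $S=\Omega$ and \eqref{eqhoeffding} show that
\begin{equation}\label{eqL2}
\Erw[\Lambda(X)^2]=O(1).
\end{equation}

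Identify count vectors with points of $\ZZ^{q-1}$ by dropping the coordinate of one value $\sigma_0$.
By \eqref{eqexact}, $q^M\pr[x\text{ is a solution}]$ is the probability that $M$ samples from $\bar\psi_\Omega$ have count vector $K(x)$, divided by the corresponding probability for $M$ uniform samples from $\Omega^k$.
The two count distributions have the same mean and covariance.
The lattice of the second one is $\ZZ^{q-1}$. Let $\cL$ be the lattice of the first one, let $I=[\ZZ^{q-1}:\cL]$, and let $\mathcal K$ be the coset that carries the sum.
Since $\sqrt N\|\mu_X-u_\Omega\|$ is bounded in probability, \eqref{eqLLT} shows that
\begin{equation}\label{eqLambda}
\Lambda(X)-I\cdot\one\{K(X)\in\mathcal K\}\to0\qquad\text{in probability}.
\end{equation}

It remains to check that $K(X)$ is asymptotically uniform modulo $\cL$.
Write $K(X)=\sum_iD_ie_{X_i}$, where $e_{\sigma_0}=0$ and the other $e_\sigma$ are the unit vectors.
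If $g$ is a non-trivial character of $\ZZ^{q-1}/\cL$, then $g(e_\sigma)\neq1$ for some $\sigma$, and hence $g(je_\sigma)\neq1$ for some $j\in\{2,3\}$.
As $g(je_{\sigma_0})=1$, we get $|\Erw[g(je_{X_1})]|<1$.
Since $N_j\to\infty$, it follows that $\Erw[g(K(X))]\to0$.
Thus $\pr[K(X)\in\mathcal K]\to1/I$, and \eqref{eqL2} and \eqref{eqLambda} give $\Erw[\Lambda(X)]\to1$.
\end{proof}

\begin{proof}[Proof of part (iii)]
Draw a formula from $\mathbb Q$ and then a uniformly random solution $x$ among those counted by $Z_{\Omega,\eps}$.
The law of $x$ has density $\Lambda/\Erw[\Lambda(X)]$ with respect to the uniform distribution.
By \eqref{eqL2} and the Cauchy--Schwarz inequality, any event that holds \whp\ for $X$ holds \whp\ for $x$.
So for each $j$ and $\sigma$, \whp\ there are $\pi_jN/q+o(N)$ variables of degree $j$ and value $\sigma$, and $K_\sigma(x)=L/q+o(N)$.

Condition on $x$ and on the word $y$ of values in the slots.
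The probability $\prod_a\bar\psi(y_a)$ that $x$ is a solution depends on the pairing only through $y$.
Hence the pairing is uniform among those that match slots to stubs of the same value.
Explore the graph to a bounded depth from two uniformly random vertices.
A slot of value $\sigma$ leads to a uniformly random unused stub of value $\sigma$.
With high probability this stub belongs to a new variable, and the degree of that variable is $j$ with probability $j\pi_j/f'(1)+o(1)$, whatever $\sigma$ is.
Similarly, a stub leads \whp\ to a new constraint.
So the two neighbourhoods converge to independent copies of the required tree, which gives local convergence in probability.
\end{proof}

\section{Proof of Proposition~\ref{Prop_peel}}\label{Sec_peel}

\noindent
Put $\bar d=km/n$, $\kappa=k/(k-1)$, $p=\rho^{k-1}$ and $t_*=-\ln p$.
We generate the hypergraph of $\tilde\Phi$ by throwing $km$ stubs independently onto the $n$ variables and then partitioning the stubs uniformly into sets of size $k$.

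\subsection{The deletion process in continuous time}
Give each stub an independent exponential clock of rate one, and proceed in rounds.
A round begins by removing a stub that is the only remaining stub of its variable.
Then we remove the next $k-1$ remaining stubs whose clocks ring, each at the time when it rings.
These $k$ stubs form a constraint.
As the clocks are memoryless, this reveals the partition with the correct distribution.
Let $\tau$ be the time at which no further round can begin. The stubs that remain at that time are those of the core.

Let $L(t)$ be the number of remaining stubs at time $t$.
Let $D_i(t)$ be the number of stubs of $i$, removed or not, whose clocks have not yet rung, and put
$$B(t)=\sum_i\one\{D_i(t)\geq2\},\qquad H(t)=\sum_iD_i(t)\one\{D_i(t)\geq2\}.$$
If $t\leq\tau$ and $D_i(t)\geq2$, then exactly $D_i(t)$ stubs of $i$ remain. Hence
\begin{equation}\label{eqstop}
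L(t)\geq H(t)\quad(t\leq\tau),\qquad km_*=L(\tau)=H(\tau),\qquad n_*=B(\tau).
\end{equation}
Let $Y(t)$ be $(k-1)m$ minus the number of stubs removed on ringing up to time $t$.
Then $L=\kappa Y+O(1)$, with $L(\tau)=\kappa Y(\tau)$, and $Y$ decreases by one at rate $L$.
So on bounded time intervals $\eul^{\kappa t}Y(t)$, stopped at $\tau$, is a martingale up to a drift of size $O(1)$.
It has $O(n)$ jumps of bounded size.
The variables $H(t)$ and $B(t)$ are monotone in $t$, and each is a function with bounded differences of the $km$ independent pairs (variable, clock).
By the inequalities of Doob and McDiarmid, \whp\ we have, uniformly for $t\leq\min\{\tau,t_*+1/2\}$ and with $a=\eul^{-t/(k-1)}$,
\begin{align*}
L(t)/n&=\bar da^k+O(n^{-1/3}),\\
H(t)/n&=\bar da^{k-1}\big(1-\exp(-\bar da^{k-1})\big)+O(n^{-1/3}),\\
B(t)/n&=1-(1+\bar da^{k-1})\exp(-\bar da^{k-1})+O(n^{-1/3}).
\end{align*}
The function $a-1+\exp(-da^{k-1})$ is positive on $(\rho,1]$.
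It vanishes at $a=\rho$, which corresponds to $t=t_*$, and its derivative there is $1-\zeta>0$.
So \eqref{eqstop} implies that \whp
\begin{equation}\label{eqtau}
\tau=t_*+O(n^{-1/3}+|\bar d-d|).
\end{equation}
The limits of $n_*/n$ and $m_*/n$ follow.

\subsection{The fluctuations}
Now let $d=d_k$ and $\bar d=d+(kr+o(1))/\sqrt n$. With $u=u(t)=\eul^{t-t_*}$ define
$$W(t)=u^\kappa Y(t)-\sum_{i=1}^n\big(uD_i(t)-1+(1-u)^{D_i(t)}\big).$$
Fix $Y=Y(\tau)$ and $D_i=D_i(\tau)$, and regard the right-hand side as a function of $u\in[1/2,3/2]$.
By \eqref{eqstop}, its value at $u=1$ is $Y(\tau)-H(\tau)+B(\tau)=\Delta$, and its derivative at $u=1$ is $L(\tau)-H(\tau)=0$.
Its second derivative is $O(n+\sum_iD_i(0)^2)$, which is $O(n)$ \whp\
Hence \eqref{eqtau} gives
\begin{equation}\label{eqDeltaW}
\Delta=W(\tau)+O(n^{1/3})\qquad\text{\whp}
\end{equation}
Because $\vartheta(d_k)=0$ and $p\,\eul^{-\lambda}-p+(1-1/k)\rho^k=-\rho^k/k$, we have
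\begin{equation}\label{eqmean}
\Erw[W(0)]=n\big(1-\eul^{-p\bar d}-p\bar d+(1-1/k)\bar d\rho^k\big)+O(1)=-r\rho^k\sqrt n+o(\sqrt n).
\end{equation}

We view $W(\tau)-\Erw[W(0)]$ as the endpoint of a martingale with two phases.
In the first phase the stubs are thrown one at a time, and we follow the conditional expectation of $W(0)$.
The only random term of $W(0)$ is $-\sum_i(1-p)^{D_i(0)}$.
After $j$ throws, the next increment is $p(1-p/n)^{km-j-1}$ times the centred value of $(1-p)^{D}$, where $D$ is the current degree of a uniformly random variable.
For $j\sim sn$ the empirical degree distribution tends to the Poisson distribution with mean $s$.
So the conditional variance of the increment tends in probability to $p^2\eul^{-2\lambda}(\eul^{sp^2}-1)$.
Integrating over $s\in[0,d]$, we find that the predictable quadratic variation of this phase, divided by $n$, tends to
$$V'=\eul^{-2\lambda}(\eul^{\lambda p}-1-\lambda p)>0.$$

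In the second phase we follow $W(t)$ up to time $\min\{\tau,t_*+1/2\}$.
When a clock rings at a variable with $D_i=j$, the $i$th summand in the definition of $W$ decreases by $u(1-(1-u)^{j-1})$.
This happens at rate $j$, which cancels the time derivative of the summand.
So $W$ is a martingale up to a drift of size $O(1)$, and its jumps are bounded.
A stub that was removed before it rings has $j=1$ and causes no jump.
Any other ring changes $W$ by $u(1-(1-u)^{j-1})-u^\kappa$.
The predictable quadratic variation therefore grows at rate
$$u^{2\kappa}L+\sum_iD_i\Big(u^2\big(1-(1-u)^{D_i-1}\big)^2-2u^{1+\kappa}\big(1-(1-u)^{D_i-1}\big)\Big)=O(n).$$
For fixed $t<t_*$ we have $L/n\to\lambda\rho u^{-\kappa}$, and the empirical distribution of the $D_i(t)$ tends to the Poisson distribution with mean $\lambda/u$.
Thus the rate, divided by $n$, tends in probability to
$$\lambda u\big(1-2\eul^{-\lambda}+\eul^{-\lambda(2-u)}\big)-\lambda\rho u^\kappa.$$
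Integrating against $dt=du/u$ over $u\in[p,1]$ gives
$$V''=\lambda(1-p)(1-2\eul^{-\lambda})+\eul^{-\lambda}-\eul^{-\lambda(2-p)}-(1-1/k)\lambda\rho(1-\rho^k).$$
Substituting $\eul^{-\lambda}=1-\rho$ and $p=\rho^{k-1}$, we obtain $V'+V''=V_k$ with $V_k$ as in \eqref{eqV}.
In particular $V_k\geq V'>0$.

A martingale with bounded jumps whose predictable quadratic variation is $(V_k+o(1))n$ in probability, once centred and divided by $\sqrt n$, converges in distribution to a normal variable of variance $V_k$; see~\cite[Section~7.1]{EK}.
The assertion now follows from \eqref{eqDeltaW} and \eqref{eqmean}. \qed

\begin{thebibliography}{99}

\bibitem{ACGM} P.~Ayre, A.~Coja-Oghlan, P.~Gao, N.~M\"uller: The satisfiability threshold for random linear equations. Combinatorica {\bf40} (2020) 179--235; arXiv:1710.07497.

\bibitem{BR} R.~Bhattacharya, R.~Ranga Rao: Normal approximation and asymptotic expansions. Wiley (1976).

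\bibitem{BC} C.~Bordenave, P.~Caputo: Large deviations of empirical neighborhood distribution in sparse random graphs. Probab.\ Theory Related Fields {\bf163} (2015) 149--222.

\bibitem{BLS} C.~Bordenave, M.~Lelarge, J.~Salez: Matchings on infinite graphs. Probab.\ Theory Related Fields {\bf157} (2013) 183--208; arXiv:1102.0712.

\bibitem{CCKS} A.~Coja-Oghlan, O.~Cooley, M.~Kang, K.~Skubch: Core forging and local limit theorems for the $k$-core of random graphs. arXiv:1707.03556.

\bibitem{Rank} A.~Coja-Oghlan, A.~Erg\"ur, P.~Gao, S.~Hetterich, M.~Rolvien: The rank of sparse random matrices. arXiv:1906.05757.

\bibitem{FullRank} A.~Coja-Oghlan, P.~Gao, M.~Hahn-Klimroth, J.~Lee, N.~M\"uller, M.~Rolvien: The full rank condition for sparse random matrices. arXiv:2112.14090.

\bibitem{CKKR} A.~Coja-Oghlan, M.~Kang, L.~Krieg, M.~Rolvien: The $k$-XORSAT threshold revisited. arXiv:2301.09287.

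\bibitem{CR} A.~Coja-Oghlan, M.~Rolvien: The rank of the random $k$-XORSAT matrix beyond satisfiability. arXiv:2610.26300.

\bibitem{CM} H.~Connamacher, M.~Molloy: The satisfiability threshold for a seemingly intractable random constraint satisfaction problem. SIAM J.\ Discrete Math.\ {\bf26} (2012) 768--800.

\bibitem{DGMMPR} M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh, M.~Rink: Tight thresholds for cuckoo hashing via XORSAT. Proc.\ 37th ICALP (2010) 213--225.

\bibitem{DM} O.~Dubois, J.~Mandler: The 3-XORSAT threshold. Proc.\ 43rd FOCS (2002) 769--778.

\bibitem{EL} G.~Elek, G.~Lippner: Borel oracles. An analytical approach to constant-time algorithms. Proc.\ Amer.\ Math.\ Soc.\ {\bf138} (2010) 2939--2947.

\bibitem{EK} S.~Ethier, T.~Kurtz: Markov processes: characterization and convergence. Wiley (1986).

\bibitem{FW} M.~Frank, P.~Wolfe: An algorithm for quadratic programming. Naval Res.\ Logist.\ Quart.\ {\bf3} (1956) 95--110.

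\bibitem{GM1} P.~Gao, T.~Morrison: The satisfiability threshold and solution space of random uniquely extendable constraint satisfaction problems. arXiv:2512.13819.

\bibitem{GM2} P.~Gao, T.~Morrison: The satisfiability threshold of random linear equations over finite commutative rings. arXiv:2609.23282.

\bibitem{GF} A.~Goerdt, L.~Falke: Satisfiability thresholds beyond $k$-XORSAT. arXiv:1112.2118.

\bibitem{Goswami} S.~Goswami: Finite size scaling of random XORSAT. arXiv:1610.07431.

\bibitem{JL} S.~Janson, M.~Luczak: Asymptotic normality of the $k$-core in random graphs. Ann.\ Appl.\ Probab.\ {\bf18} (2008) 1085--1137.

\bibitem{Lelarge} M.~Lelarge: Bypassing correlation decay for matchings with an application to XORSAT. Proc.\ IEEE Information Theory Workshop (2013).

\bibitem{Molloy} M.~Molloy: Cores in random hypergraphs and Boolean formulas. Random Structures Algorithms {\bf27} (2005) 124--135.

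\bibitem{NO} H.~Nguyen, K.~Onak: Constant-time approximation algorithms via local improvements. Proc.\ 49th FOCS (2008) 327--336.

\bibitem{PS} B.~Pittel, G.~Sorkin: The satisfiability threshold for $k$-XORSAT. Combin.\ Probab.\ Comput.\ {\bf25} (2016) 236--268.

\end{thebibliography}

\end{document}
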